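\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Harmonic spinors and oscillating deformations of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Dahl and Humbert showed that the kernel of the Dirac operator on a
compact connected spin manifold can be reduced to the size prescribed by the
index theorem through a change of metric inside any given ball. We give a short
proof which uses neither surgery nor bordism theory. It rests on the
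observation that oscillations of the metric produce arbitrary $3$-form
potentials.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $M$ is a compact connected manifold without boundary, of dimension
$n\geq 2$, with a fixed orientation and spin structure. Each Riemannian metric
$g$ determines a complex spinor bundle $\Sigma^gM$ and a Dirac operator $D^g$.
For even $n$ the kernel $K$ of $D^g$ splits by chirality as $K^+\oplus K^-$.
For odd $n$ it is convenient to write $K^+=K^-=K$.

According to the Atiyah--Singer index theorem,
\begin{equation}\label{index}
\begin{aligned}
\dim K^+-\dim K^-&=\widehat A(M) &&\text{if } n\equiv 0 \bmod 4,\\
\dim K^+ \bmod 2&=\alpha(M) &&\text{if } n\equiv 1,2 \bmod 8,
\end{aligned}
\end{equation}
where $\widehat A(M)\in\mathbb Z$ and $\alpha(M)\in\mathbb Z/2\mathbb Z$ are
independent of $g$, see \cite[Chapter II, \S7]{LM}. Moreover
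$\dim K^+=\dim K^-$ for $n\equiv2\bmod 4$. Thus $\dim\ker D^g$ is at least
\[
a(M):=
\begin{cases}
|\widehat A(M)| & \text{for } n\equiv 0 \bmod 4,\\
1 & \text{for } n\equiv 1 \bmod 8,\ \alpha(M)\neq0,\\
2 & \text{for } n\equiv 2 \bmod 8,\ \alpha(M)\neq0,\\
0 & \text{in all other cases.}
\end{cases}
\]
One says that $g$ is \emph{$D$-minimal} if $\dim\ker D^g=a(M)$.

Maier \cite{Maier} obtained $D$-minimal metrics for $n\leq4$ by perturbation
theory. B\"ar and Dahl \cite{BD} used surgery to treat simply connected
manifolds of dimension $n\geq5$, and Ammann, Dahl and Humbert \cite{ADH09}
extended the surgery method to all $M$. The same three authors then proved the
following local version \cite[Theorem 1.1]{ADH11}, in which $U_p(r)$ is the
open $g$-ball of radius $r$ around $p$.

\begin{theorem}\label{main}
For every Riemannian metric $g$ on $M$, every $p\in M$ and every $r>0$, some
$D$-minimal metric on $M$ agrees with $g$ on $M\setminus U_p(r)$.
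\end{theorem}

The proof in \cite{ADH11} combines the surgery theorems of \cite{BD,ADH09}
with handle decompositions of bordisms, the invertible double, Stolz's theorem
on positive scalar curvature \cite{Stolz} and, for surfaces, Teichm\"uller
theory. The purpose of this note is to give a direct proof. Apart from
\eqref{index}, it needs only basic elliptic theory, unique continuation and the
structure of the spinor module. In particular it reproves the existence theorem
of \cite{ADH09}. The genericity of $D$-minimal metrics among those which agree
with $g$ outside $U_p(r)$ is a standard consequence, see
\cite[Corollary 1.2]{ADH11}.

The argument goes as follows. An oscillation of the metric with amplitude $\ep$
and frequency $\ep^{-2}$ changes the Dirac operator by a prescribed $3$-form,
up to an error of order $\ep$. So if the kernel cannot be made smaller by a
local change of metric, it cannot be made smaller by a local $3$-form potential
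either. This forces $\ip{\omega\cdot\phi}{\psi}$ to vanish on a ball, for all
harmonic spinors $\phi,\psi$ and all $3$-forms $\omega$. Letting the potential
oscillate in turn, we get the same for forms of degree $7,11,\dots$. These
identities, together with the first variation in the metric, leave room only
for the harmonic spinors required by \eqref{index}.

Several ideas come from earlier work. The strategy of minimizing the dimension
of the kernel and then applying first variation and unique continuation is that
of Maier \cite{Maier}, see also \cite{Anghel,AD}. The comparison of Dirac
operators for different metrics and the first variation formula go back to
Bourguignon and Gauduchon \cite{BG}. Downes, Levitin and Vassiliev \cite{DLV}
computed the second order shift of the eigenvalue $0$ on the flat $3$-torus,
and our deformation is a localized, high frequency variant of the perturbations
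depending on one coordinate which they studied. That fast oscillations generate
commutators is a familiar principle for ordinary differential equations
\cite{KJ}. The steps which, to our knowledge, are new are
Proposition~\ref{potential} and Lemma~\ref{step}.

\section{Preliminaries}

We fix an open set $B\subset U_p(r)$ with coordinates $x_1,\dots,x_n$ which map
it onto a Euclidean ball. Let $\cR$ be the set of smooth metrics on $M$ which
equal $g$ outside a compact subset of $B$, and let $\Omega^k_c(B)$ be the space
of smooth real $k$-forms with compact support in $B$.

\subsection{Clifford multiplication}

Forms act on spinors by Clifford multiplication, with $\xi\cdot\xi=-|\xi|^2$
for a covector $\xi$. The Hermitian product $\ip{\cdot}{\cdot}$ is linear in
its first argument, and $(\cdot,\cdot)$ is its integral over $M$. A real
$k$-form is skew-adjoint if $k\equiv1\bmod4$ and self-adjoint if
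$k\equiv3\bmod4$.

Let $\Sigma_n$ be the spinor module. We write $\Sigma_n^\pm$ for the
half-spinor modules if $n$ is even, and set $\Sigma_n^\pm=\Sigma_n$ if $n$ is
odd. We need two standard facts, see \cite[Chapter I, \S5]{LM} and
\cite[Section 1.7]{Friedrich}.

\begin{itemize}
\item[(S1)] The volume form $\vol$ acts on each of $\Sigma_n^\pm$ as a non-zero
scalar. Forms of odd degree map $\Sigma_n^\pm$ to $\Sigma_n^\mp$, and they span
$\Hom(\Sigma_n^+,\Sigma_n^-)$ over $\mathbb C$.
\item[(S2)] For $n\equiv1,2\bmod4$ there is an antilinear map $J$ of $\Sigma_n$
which anticommutes with real covectors and satisfies
\[
J\Sigma_n^\pm=\Sigma_n^\mp,\qquad \ip{J\phi}{J\psi}=\ip{\psi}{\phi},\qquad
J^2=\delta .
\]
Here $\delta=1$ for $n\equiv1,2\bmod 8$ and $\delta=-1$ for $n\equiv5,6\bmod8$.
\end{itemize}
For $n\equiv2\bmod 4$ the map $J$ is the product of $\vol$ with the
quaternionic or real structure that commutes with Clifford multiplication. In
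all cases $J$ is $\operatorname{Spin}(n)$-equivariant, so it induces a parallel
map of the spinor bundle.

\subsection{The Dirac operator in a frame}

Let $h\in\cR$ and let $E_1,\dots,E_n$ be a positively oriented $h$-orthonormal
frame on $B$. After lifting it to the spin structure we regard spinors on $B$
as functions with values in $\Sigma_n$, and we write $\partial_Y$ for their
componentwise derivative along a vector field $Y$. The covector dual to $E_i$
acts by a constant matrix $e_i$.

\begin{lemma}\label{frame}
Let $A$ be a smooth real $n\times n$ matrix function on $B$ such that $A-1$ has
compact support and pointwise operator norm less than $1$. Let $h'\in\cR$ be
the metric for which $E_i'=\sum_jA_{ij}E_j$ is an orthonormal frame on $B$. Put
$c'_{ijk}=h'([E_i',E_j'],E_k')$. Then there is an isomorphism
$\Sigma^{h'}M\to\Sigma^hM$ under which the covector dual to $E'_i$ acts by
$e_i$, and $D^{h'}$ becomes an operator $D'$ which equals $D^h$ outside
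$\supp(A-1)$ and on $B$ is given by
\begin{equation}\label{Dframe}
D'=\sum_i e_i\Bigl(\partial_{E_i'}+\tfrac12\Div^hE_i'\Bigr)
+\frac18\sum_{i,j,k\ \mathrm{distinct}}c'_{ijk}\,e_ie_je_k .
\end{equation}
For $A=1$ this is a formula for $D^h$ itself.
\end{lemma}

\begin{proof}
Transport the lift of $E$ along the path of frames $(1+t(A-1))E$,
$0\leq t\leq1$. This gives a lift of $E'$ which agrees with that of $E$ outside
$\supp(A-1)$. Identifying spinors with equal components therefore identifies
the two bundles over all of $M$. With
$\Gamma_{ijk}=h'(\nabla^{h'}_{E_i'}E_j',E_k')$ we have the usual expression
\[
D^{h'}=\sum_ie_i\partial_{E_i'}+\frac14\sum_{i,j,k}\Gamma_{ijk}\,e_ie_je_k .
\]
The terms of the second sum with a repeated index add up to
$\frac12\sum_i(\Div^{h'}E'_i)e_i$. The others give the last sum in
\eqref{Dframe}, since $c'_{ijk}=\Gamma_{ijk}-\Gamma_{jik}$. Finally, we compose
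the identification with multiplication by $\rho^{1/2}$, where
$dv^{h'}=\rho\,dv^h$. As $\Div^{h'}Y=\Div^hY+Y(\log\rho)$, this replaces
$\Div^{h'}$ by $\Div^h$.
\end{proof}

\subsection{Perturbations of the kernel}

For $h\in\cR$ and $V\in\Omega^3_c(B)$ consider the operator $L=D^h+V$, where
$V$ acts by Clifford multiplication with respect to $h$. It is elliptic and
self-adjoint. A solution of $L\phi=0$ satisfies
$|\nabla^*\nabla\phi|\leq C(|\phi|+|\nabla\phi|)$, so Aronszajn's theorem
\cite{Aronszajn} applies, see also \cite[Chapter 8]{BW}. As $M$ is connected,
it gives \emph{unique continuation}: an element of $\ker L$ which vanishes on a
non-empty open set is zero.

Let $\Pi$ be the $L^2$-orthogonal projection onto $\ker L$, and let
$G:L^2\to H^1$ be the Green operator, so that $GL=1-\Pi$. Both $\Pi$ and $G$
are compact as operators on $L^2$.

\begin{lemma}\label{perturb}
Let $P$ be a differential operator of order at most $1$ on $\Sigma^hM$.
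\begin{itemize}
\item[(a)] If the norm of $P:H^1\to L^2$ is sufficiently small, depending only
on $L$, then $\dim\ker(L+P)\leq\dim\ker L$.
\item[(b)] Suppose that $\dim\ker(L+tP)\geq\dim\ker L$ for all small real $t$.
Then for each $\phi\in\ker L$ and small $t$ there is $\phi_t\in\ker(L+tP)$ with
\[
\phi_t=\phi-t\,GP\phi+O(t^2)\quad\text{in }H^1,
\]
and $(P\phi,\psi)=0$ for all $\phi,\psi\in\ker L$.
\end{itemize}
\end{lemma}

\begin{proof}
If $(L+P)\sigma=0$, then $(1+GP)\sigma=\Pi\sigma$. For small $P$ the operator
$1+GP$ is invertible on $H^1$, so $\ker(L+P)\subset(1+GP)^{-1}\ker L$. This
proves (a). In the situation of (b) the corresponding inclusion for $tP$ is an
equality, and we take $\phi_t=(1+tGP)^{-1}\phi$. Then
$0=((L+tP)\phi_t,\psi)=t(P\phi_t,\psi)$. Divide by $t$ and let $t\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Set
\[
m:=\min_{h\in\cR}\dim\ker D^h .
\]
We have to show that $m=a(M)$.

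\subsection{Producing $3$-forms from the metric}

\begin{proposition}\label{potential}
For all $h\in\cR$ and $V\in\Omega_c^3(B)$ we have $\dim\ker(D^h+V)\geq m$.
\end{proposition}

\begin{proof}
Call $V$ \emph{good} if the inequality holds for every $h\in\cR$. The zero form
is good, which settles the case $n=2$. For $n\geq3$ it suffices to show that
$V+W$ is good whenever $V$ is good and $W\in\Omega_c^3(B)$ is a function times
a coordinate $3$-form. After renumbering the coordinates, this form is
$dx_1\wedge dx_2\wedge dx_3$.

Fix $h\in\cR$. Apply the Gram--Schmidt process to $dx_1,\dots,dx_n$, change the
sign of the last covector if the orientation requires it, and let
$E_1,\dots,E_n$ be the dual frame. Then $\mu:=E_1(x_1)>0$ and $E_j(x_1)=0$ for
$j\geq2$, and $W$ acts as $\frac14\mu f\,e_1e_2e_3$ for some
$f\in C_c^\infty(B)$. Choose $\chi\in C_c^\infty(B)$ with $\chi f=f$. For small
$\ep>0$ put $s=x_1/\ep^2$ and
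\[
H=\begin{pmatrix}\chi\cos s& f\sin s\\ f\sin s&0\end{pmatrix},\qquad
\dot H=\begin{pmatrix}-\chi\sin s& f\cos s\\ f\cos s&0\end{pmatrix}.
\]
We regard these as $n\times n$ matrices, placed in the rows and columns $2,3$
and zero elsewhere, and apply Lemma~\ref{frame} with $A=1+\ep H$. All error
terms below are uniform and supported in $\supp\chi$.

We have $E_1'=E_1$, $A=1+O(\ep)$, and $E_j(A)=O(\ep)$ for $j\geq2$. Hence the
vector fields $E'_i$, their $h$-divergences, and the brackets $[E'_i,E'_j]$
with $i,j\geq2$ differ from the unprimed ones by $O(\ep)$. The remaining
brackets are
\[
[E'_1,E'_j]=[E_1,E_j]+\sum_kN_{jk}E'_k+O(\ep),\qquad N:=E_1(A)\,A^{-1}.
\]
From $E_1(A)=\ep^{-1}\mu\dot H+O(\ep)$ and $A^{-1}=1-\ep H+O(\ep^2)$ we get
\[
N=\ep^{-1}\mu\dot H-\mu\dot HH+O(\ep).
\]
The matrix $N$ vanishes outside the rows and columns $2,3$, so its contribution
to \eqref{Dframe} is $\frac14(N_{23}-N_{32})e_1e_2e_3$. The large term
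$\ep^{-1}\mu\dot H$ is symmetric and drops out. What remains is
\[
N_{23}-N_{32}=\mu\chi f(\sin^2s+\cos^2s)+O(\ep)=\mu f+O(\ep).
\]
The components of $V$ in the frames $E$ and $E'$ also differ by $O(\ep)$.
Therefore $D^{h'}+V$ is identified with
\[
D^h+V+W+P_\ep,
\]
where $P_\ep$ is a first order operator whose coefficients are $O(\ep)$. For
small $\ep$, Lemma~\ref{perturb}(a) and the goodness of $V$ give
\[
\dim\ker(D^h+V+W)\geq\dim\ker(D^{h'}+V)\geq m. \qedhere
\]
\end{proof}

\subsection{Identities on a minimal kernel}

We call an operator $L=D^h+V$ with $h\in\cR$ and $V\in\Omega^3_c(B)$
\emph{minimal} if $\dim\ker L=m$. By the definition of $m$, there is a minimal
operator with $V=0$. For odd $k$ consider the following statement, which is
vacuous if $k>n$.
\begin{itemize}
\item[$(Z_k)$] For every minimal $L$, all $\phi,\psi\in\ker L$ and all
$k$-forms $\omega$, the function $\ip{\omega\cdot\phi}{\psi}$ vanishes on $B$.
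\end{itemize}

\begin{lemma}\label{first}
The statement $(Z_3)$ holds. Moreover, let $L=D^h+V$ be minimal and
$\phi,\psi\in\ker L$. Then in any positively oriented $h$-orthonormal frame on
$B$ we have
\begin{equation}\label{Q}
\ip{e_i\partial_Y\phi}{\psi}=\ip{e_i\phi}{\partial_Y\psi}
\end{equation}
for all $i$ and all vector fields $Y$.
\end{lemma}

\begin{proof}
By Proposition~\ref{potential}, Lemma~\ref{perturb}(b) applies to every
$P=W\in\Omega_c^3(B)$. Thus $(W\cdot\phi,\psi)=0$ for all such $W$, which is
$(Z_3)$.

Now let $Y$ have compact support in $B$. For small $t$ replace $E_i$ by
$E_i+tY$ and keep the other frame vectors. By \eqref{Dframe},
\[
D'=D^h+tP+W_t,\qquad P=e_i\bigl(\partial_Y+\tfrac12\Div^hY\bigr),
\]
with some $W_t\in\Omega_c^3(B)$. Let $V'$ be the $3$-form whose components in
the new frame are those of $V-W_t$ in the old one. Then $D^{h'}+V'$ is
identified with $L+tP$, so $\dim\ker(L+tP)\geq m$ by
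Proposition~\ref{potential}. Lemma~\ref{perturb}(b) and an integration by parts
give
\[
0=2(P\phi,\psi)
=\int_B\bigl(\ip{e_i\partial_Y\phi}{\psi}-\ip{e_i\phi}{\partial_Y\psi}\bigr)
\,dv^h .
\]
The integrand is tensorial in $Y$, and \eqref{Q} follows.
\end{proof}

\begin{lemma}\label{step}
For odd $k$, $(Z_k)$ implies $(Z_{k+4})$.
\end{lemma}

\begin{proof}
Let $L$ be minimal, $\phi,\psi\in\ker L$ and $\omega\in\Omega^k_c(B)$. For any
$W\in\Omega_c^3(B)$ the operator $L+tW$ is minimal for small $t$, by
Proposition~\ref{potential} and Lemma~\ref{perturb}(a). So $(Z_k)$ gives
$\ip{\omega\cdot\phi_t}{\psi_t}=0$ for the spinors of Lemma~\ref{perturb}(b).
Differentiating at $t=0$ we obtain
\begin{equation}\label{diff}
\ip{\omega\cdot G(W\cdot\phi)}{\psi}+\ip{\omega\cdot\phi}{G(W\cdot\psi)}=0 .
\end{equation}

Let $u$ be a non-zero linear function of the coordinates, $\xi=du$, and
$b\in\Omega_c^3(B)$. We choose $W=\lambda\cos(\lambda u)|\xi|^2b$ and let
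$\lambda\to\infty$. For $\sigma=\xi\cdot b\cdot\phi$ we have
\[
L\bigl(\sin(\lambda u)\sigma\bigr)=-W\cdot\phi+\sin(\lambda u)L\sigma .
\]
Applying $G$ yields
\[
G(W\cdot\phi)+\sin(\lambda u)\sigma
=\Pi\bigl(\sin(\lambda u)\sigma\bigr)+G\bigl(\sin(\lambda u)L\sigma\bigr).
\]
The arguments of $\Pi$ and $G$ on the right tend weakly to zero by the
Riemann--Lebesgue lemma. Both operators are compact, so the right hand side
tends to zero in $L^2$. The same holds with $\psi$ in place of $\phi$.
Inserting this in \eqref{diff} shows that $\sin(\lambda u)F\to0$ in $L^2$,
where
\[
F=\ip{\omega\cdot\xi\cdot b\cdot\phi}{\psi}
+\ip{\omega\cdot\phi}{\xi\cdot b\cdot\psi}
=\ip{(\omega\cdot\xi\cdot b-b\cdot\xi\cdot\omega)\cdot\phi}{\psi}.
\]
Since $\int\sin^2(\lambda u)|F|^2\to\frac12\int|F|^2$, we conclude that $F=0$.

Given a point of $B$ and orthonormal covectors $\theta_1,\dots,\theta_{k+4}$
there, we can arrange that at this point
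\[
\omega=\theta_1\cdots\theta_k,\qquad \xi=\theta_{k+1},\qquad
b=\theta_{k+2}\cdot\theta_{k+3}\cdot\theta_{k+4}.
\]
These three elements anticommute in pairs, so
$b\cdot\xi\cdot\omega=-\omega\cdot\xi\cdot b$. Hence
$0=F=2\ip{\theta_1\cdots\theta_{k+4}\cdot\phi}{\psi}$ at the point. Such
products span the forms of degree $k+4$.
\end{proof}

By Lemmas~\ref{first} and \ref{step},
\begin{equation}\label{Z}
(Z_k)\text{ holds for all }k\equiv3\bmod4 .
\end{equation}
From now on $K$ denotes the kernel of a minimal operator $L$. For even $n$ the
operator $L$ reverses chirality, so $K=K^+\oplus K^-$. For odd $n$ we again
write $K^\pm=K$.

\subsection{Proof of Theorem \ref{main} in dimensions $n\equiv0,3\bmod4$}

\begin{proof}
Take a minimal operator of the form $L=D^h$.

If $n\equiv3\bmod4$, then \eqref{Z} applies to $\vol$, which acts as a non-zero
scalar. So every $\phi\in K$ vanishes on $B$, and hence on $M$ by unique
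continuation. Thus $m=0=a(M)$.

Let $n\equiv0\bmod4$, $\phi\in K^+$ and $\psi\in K^-$. Every form of degree
$1\bmod4$ can be written as $\omega\cdot\vol$ with $\omega$ of degree
$3\bmod4$, and $\vol\cdot\phi$ is a multiple of $\phi$. So by \eqref{Z} we have
$\ip{\omega\cdot\phi}{\psi}=0$ on $B$ for all forms $\omega$ of odd degree. By
(S1), at each point of $B$ one of $\phi,\psi$ is zero. One of them therefore
vanishes on a non-empty open set, and hence identically. This shows that
$K^+=0$ or $K^-=0$, and \eqref{index} gives $m=|\widehat A(M)|=a(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} in dimensions $n\equiv1,2\bmod4$}

\begin{proof}
Let $L$ be any minimal operator. The map $J$ anticommutes with $L$, so
$K^-=JK^+$. Hence $d:=\dim K^+$ equals $m$ for odd $n$ and $m/2$ for even $n$.
In particular $d$ does not depend on $L$.

For a real form $\omega$ of odd degree define a complex bilinear form on
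$\Sigma_n^+$ by
\[
\beta_\omega(\phi,\psi)=\ip{\omega\cdot\phi}{J\psi}.
\]
By (S1), the $\beta_\omega$ span the space of all bilinear forms on
$\Sigma_n^+$. If $\omega$ has degree $1\bmod4$, then it is skew-adjoint, and
(S2) gives
\begin{equation}\label{sym}
\beta_\omega(\psi,\phi)=\ip{J^2\phi}{J(\omega\cdot\psi)}
=-\delta\ip{\phi}{\omega\cdot J\psi}=\delta\,\beta_\omega(\phi,\psi).
\end{equation}
If $\omega$ has degree $3\bmod4$ and $\phi,\psi\in K^+$, then
$\beta_\omega(\psi,\phi)$ and $\beta_\omega(\phi,\psi)$ both vanish on $B$ by
\eqref{Z}. Altogether,
\begin{equation}\label{tensor}
\psi\otimes\phi=\delta\,\phi\otimes\psi\quad\text{on $B$, for all }
\phi,\psi\in K^+ .
\end{equation}

For $n\equiv5,6\bmod8$ we have $\delta=-1$. Taking $\psi=\phi$ shows that every
$\phi\in K^+$ vanishes on $B$, hence on $M$. Thus $m=0=a(M)$.

For $n\equiv1,2\bmod8$ we have $\delta=1$, and \eqref{tensor} says that any two
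elements of $K^+$ are linearly dependent at each point of $B$. We claim that
$d\leq1$.

Suppose that $d\geq2$. Work in a frame as in Lemma~\ref{first} and write
$\beta_i=\beta_{e_i}$. We first show that $\beta_i(\phi,\phi)=0$ on $B$ for all
$\phi\in K^+$ and all $i$. If not, there is a connected open set
$O\subset B$, $O\neq\emptyset$, on which some $\beta_i(\phi,\phi)$ has no
zeros. Choose $\psi\in K^+\setminus\mathbb C\phi$. On $O$ we have $\psi=f\phi$
for a smooth complex function $f$. We apply \eqref{Q} to $\phi$ and $J\psi$.
Since $J$ is constant in the frame and $\beta_i$ is symmetric by \eqref{sym},
we find
\[
0=\beta_i(\phi,\partial_Y\psi)-\beta_i(\partial_Y\phi,\psi)
=Y(f)\,\beta_i(\phi,\phi)
\]
on $O$ for every $Y$. So $f$ is a constant $c$, and $\psi=c\phi$ on $M$ by
unique continuation. This contradicts the choice of $\psi$.

By polarization, $\beta_i(\phi,\psi)=0$ on $B$ for all $\phi,\psi\in K^+$. In
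other words, $\ip{e_i\phi}{\psi}=0$ for $\phi\in K^+$ and $\psi\in K^-$. As
$e_i$ is skew-adjoint and, for even $n$, reverses chirality, this extends to
all $\phi,\psi\in K$. The minimal operator $L$ was arbitrary, so $(Z_1)$ holds.
By Lemma~\ref{step} and \eqref{Z}, $(Z_k)$ then holds for every odd $k$. Thus
for $\phi\in K^+$ all $\beta_\omega(\phi,\phi)$ vanish on $B$, which forces
$\phi=0$. This contradicts $d\geq2$ and proves the claim.

Finally, take a minimal operator of the form $L=D^h$. By \eqref{index} and the
claim, $d=1$ if $\alpha(M)\neq0$ and $d=0$ otherwise. In both cases $m=a(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
B.~Ammann and M.~Dahl, \emph{The space of Dirac-minimal metrics is connected in
dimensions 2 and 4}, SIGMA \textbf{21} (2025), 102.

\bibitem{ADH09}
B.~Ammann, M.~Dahl and E.~Humbert, \emph{Surgery and harmonic spinors}, Adv.
Math. \textbf{220} (2009), 523--539.

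\bibitem{ADH11}
B.~Ammann, M.~Dahl and E.~Humbert, \emph{Harmonic spinors and local
deformations of the metric}, Math. Res. Lett. \textbf{18} (2011), 927--936.

\bibitem{Anghel}
N.~Anghel, \emph{Generic vanishing for harmonic spinors of twisted Dirac
operators}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3555--3561.

\bibitem{Aronszajn}
N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic
partial differential equations or inequalities of second order}, J. Math. Pures
Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{BD}
C.~B\"ar and M.~Dahl, \emph{Surgery and the spectrum of the Dirac operator}, J.
Reine Angew. Math. \textbf{552} (2002), 53--76.

\bibitem{BW}
B.~Boo{\ss}-Bavnbek and K.~P.~Wojciechowski, \emph{Elliptic boundary problems
for Dirac operators}, Birkh\"auser, Boston, 1993.

\bibitem{BG}
J.-P.~Bourguignon and P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et
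variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.

\bibitem{DLV}
R.~J.~Downes, M.~Levitin and D.~Vassiliev, \emph{Spectral asymmetry of the
massless Dirac operator on a 3-torus}, J. Math. Phys. \textbf{54} (2013),
111503.

\bibitem{Friedrich}
T.~Friedrich, \emph{Dirac operators in Riemannian geometry}, Graduate Studies
in Mathematics 25, Amer. Math. Soc., Providence, 2000.

\bibitem{KJ}
J.~Kurzweil and J.~Jarn\'{\i}k, \emph{Limit processes in ordinary differential
equations}, Z. Angew. Math. Phys. \textbf{38} (1987), 241--256.

\bibitem{LM}
H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University
Press, Princeton, 1989.

\bibitem{Maier}
S.~Maier, \emph{Generic metrics and connections on Spin- and
Spin$^c$-manifolds}, Comm. Math. Phys. \textbf{188} (1997), 407--437.

\bibitem{Stolz}
S.~Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann.
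of Math. (2) \textbf{136} (1992), 511--540.

\end{thebibliography}

\end{document}
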